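\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Known Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\def\CC{\mathscr{C}}
\def\XX{\mathfrak{X}}
\def\Z{\mathbf{Z}}

\title{Rigid essential spheres in the curve complex of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Birman, Broaddus and Menasco proved that in genus $0$ the finite rigid set of Aramayona and Leininger is a sphere which generates the homology of the curve complex, and that their generating sphere in higher genus is not rigid. We show that rigid essential spheres nevertheless exist in every genus. For each surface $\Sigma_g^n$ with $3g+n\ge5$, other than $\Sigma_2^1$, we give an embedded sphere in the curve complex which is both rigid and homologically non-trivial. For $n\le1$ it generates the homology as a module over the mapping class group. We also show that the set of Aramayona and Leininger is null-homotopic when $g\ge2$ and $n\ge3$, which answers a question of Birman, Broaddus and Menasco in the negative. Finally, when $n=1$ a rigid essential sphere is never a full subcomplex.
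\end{abstract}

\section{Introduction and Statement of Results}

Write $\Sigma=\Sigma_g^n$ for the closed oriented surface of genus $g$ with $n$ marked points, where $3g+n\ge5$. Its mapping class group is $\Mod(\Sigma)$, and its extended mapping class group is $\Mod^\pm(\Sigma)$. By a \emph{curve} we mean the isotopy class of a simple closed curve which avoids the marked points and bounds no disk containing fewer than two of them. The \emph{curve complex} $\CC=\CC(\Sigma)$ has a simplex for each non-empty set of pairwise disjoint curves. Its maximal simplices are the pants decompositions, which have $\xi=3g-3+n$ vertices.

Two classical theorems tie $\CC$ to the mapping class group. Ivanov, Korkmaz and Luo \cite{Iv,Ko,Luo} proved that every automorphism of $\CC$ comes from $\Mod^\pm(\Sigma)$, unless $\Sigma=\Sigma_1^2$. Harer \cite{Harer} proved that $\CC$ is homotopy equivalent to a wedge of spheres of dimension
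\[
\tau=\begin{cases} n-4,& g=0,\\ 2g-2,& g\ge1,\ n=0,\\ 2g+n-3,& g\ge1,\ n\ge1,\end{cases}
\]
and that the \emph{Steinberg module} $\St(\Sigma)=\widetilde H_\tau(\CC;\Z)$ is the virtual dualizing module of $\Mod(\Sigma)$.

Each theorem has a finite counterpart. A simplicial map is \emph{locally injective} if it is injective on the star of every vertex. A subcomplex $Y\subset\CC$ is \emph{rigid} if every locally injective simplicial map $Y\to\CC$ extends to an automorphism of $\CC$. Aramayona and Leininger \cite{AL} found a finite rigid subcomplex $\XX(\Sigma)$ for every surface; see \cite{AL2,HH} for enlargements of it. Broaddus \cite{Br} found a single sphere whose class generates $\St(\Sigma)$ when $n\le1$; see also \cite{Irmer}.

Birman, Broaddus and Menasco \cite{BBM} compared the two. They showed that $\XX(\Sigma_0^n)$ is a sphere which generates $\St(\Sigma_0^n)$, and the same holds for $\Sigma_2^0$. For the other surfaces with $g\ge2$ and $n\le1$ they gave a simple generating sphere and proved that it is not rigid. Our main result is that this failure can be repaired by changing the sphere.

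\begin{theorem}\label{thm:main}
Suppose $3g+n\ge5$ and $(g,n)\ne(2,1)$. Then $\CC(\Sigma_g^n)$ has a subcomplex $Y$ homeomorphic to $S^\tau$ such that (i) $Y$ is rigid, (ii) $[Y]\neq0$ in $\St(\Sigma_g^n)$, and (iii) if $g=0$ or $n\le1$, then $[Y]$ generates $\St(\Sigma_g^n)$ as a $\Mod(\Sigma_g^n)$-module. If $g\ge2$ and $(g,n)\ne(2,0)$, each locally injective simplicial map $Y\to\CC$ is induced by a unique extended mapping class.
\end{theorem}

To our knowledge no rigid essential sphere was previously known in genus $g\ge2$, except for $\Sigma_2^0$. The difficulty is that $\tau<\xi-1$ for all the other surfaces of genus $g\ge2$, so no simplex of $Y$ can be a pants decomposition. However, rigidity depends only on the $1$-skeleton, and the $1$-skeleton of a sphere of dimension at least $3$ can contain large complete graphs. Our spheres are explicit. For a closed surface of genus $g\ge3$ the sphere has $3g^2-3$ vertices, all in $\XX(\Sigma_g^0)$.

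Question 4 of \cite{BBM} asks whether $\XX(\Sigma)$ has non-trivial image in the homology of $\CC$ whenever $3g+n\ge5$. We will see that it does in genus $1$. In general the answer is no, so $Y$ cannot always be found inside $\XX(\Sigma)$.

\begin{theorem}\label{thm:null}
If $g\ge2$ and $n\ge3$, then the inclusion $\XX(\Sigma_g^n)\to\CC(\Sigma_g^n)$ is null-homotopic.
\end{theorem}

A subcomplex is \emph{full} if it contains every simplex spanned by its vertices. The spheres of \cite{BBM} are full, and it is natural to want the same in Theorem~\ref{thm:main}. That stronger statement is false. The next result extends the non-rigidity theorem of \cite{BBM} for $n=1$ from one sphere to all full spheres.

\begin{theorem}\label{thm:full}
Let $g\ge2$, and let $Y\subset\CC(\Sigma_g^1)$ be a full subcomplex homeomorphic to $S^{2g-2}$. Then some injective simplicial map $Y\to\CC(\Sigma_g^1)$ is not induced by an extended mapping class.
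\end{theorem}

We do not decide Question 4 of \cite{BBM} for $g\ge2$ and $n=2$. The following also remains open.

\begin{question}
Does $\CC(\Sigma_2^1)$ contain a rigid $2$-sphere? For $g\ge1$ and $n\ge2$, do the classes of rigid spheres generate $\St(\Sigma_g^n)$?
\end{question}

The paper is arranged as follows. In \S\ref{sec:back} we fix notation and recall the spheres of \cite{BBM}. In \S\ref{sec:base} we modify them to obtain rigid spheres for $\Sigma_g^0$ and $\Sigma_g^1$ with $g\ge3$, and for $\Sigma_2^2$. In \S\ref{sec:sweep} we add marked points and finish the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:null} and~\ref{thm:full} are proved in \S\ref{sec:neg}.

\section{Review of the Background}\label{sec:back}

\subsection{Subsurfaces and marked points}

Marked points are removed when we compute homology or Euler characteristic. A \emph{hole} of a subsurface is a boundary component or a marked point. For curves $c_1,\dots,c_k$ with connected union, $W(c_1,\dots,c_k)$ denotes the subsurface that they fill. They form a \emph{chain} if consecutive curves meet once and the others are disjoint. We use the change of coordinates principle and the Alexander method as in \cite{FM}. Two vertices of a subcomplex are \emph{joined} if they span an edge of that subcomplex.

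A \emph{$2$-curve} is a curve bounding a disk with exactly two marked points. Collapsing this disk identifies the link of the curve with $\CC(\Sigma_g^{n-1})$.

\begin{lemma}\label{lem:link}
Let $S\subset\CC(\Sigma_g^n)$ be a combinatorial $d$-sphere, and let $a$ be a vertex of $S$ which is a $2$-curve. If the link of $a$ in $S$ is homologically non-trivial in $\CC(\Sigma_g^{n-1})$, then $[S]\ne0$.
\end{lemma}

\begin{proof}
The map $\widetilde H_d(\CC)\to H_d(\CC,\CC-\{a\})\cong\widetilde H_{d-1}(\Lk a)$ sends $[S]$ to the class of that link.
\end{proof}

\begin{fact}[{\cite[Corollary 1.1 and Theorem 7.1]{KLS}}]\label{fact:kls}
Let $g\ge2$ and let $q$ be a marked point of $\Sigma_g^n$. Let $\widehat\CC$ be the subcomplex spanned by all curves except the $2$-curves enclosing $q$. Forgetting $q$ gives a homotopy equivalence $\pi:\widehat\CC\to\CC(\Sigma_g^{n-1})$. The fiber over an interior point of a simplex is the tree dual to the preimage of that multicurve in the universal cover.
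\end{fact}

\subsection{Chains, polygons and the associahedron}\label{sec:model}

Let $\Pi$ be a polygon with sides $\Pi_0,\dots,\Pi_{r+1}$ in cyclic order. Take four copies of $\Pi$, indexed by pairs of signs. Glue them so that crossing a side of even index changes the first sign, and crossing a side of odd index changes the second. The group $G\cong(\Z/2)^2$ of sign changes acts on the resulting closed surface, with quotient $\Pi$. The preimages $\alpha_1,\dots,\alpha_r$ of $\Pi_1,\dots,\Pi_r$ form a chain. We consider three cases.
\begin{itemize}
\item[(I)] $r=2g\ge6$ and no point is marked. The surface is $\Sigma_g^0$.
\item[(II)] $r=2g\ge6$ and the point over $\Pi_{r+1}\cap\Pi_0$ is marked. The surface is $\Sigma_g^1$.
\item[(III)] $r=5$ and the two points over $\Pi_{6}\cap\Pi_0$ are marked. The surface is $\Sigma_2^2$.
\end{itemize}

A \emph{diagonal} is a pair $D=(i,j)$ with $0\le i<j\le r+1$ whose \emph{length} $|D|=j-i$ satisfies $2\le|D|\le r$. We regard it both as a segment from $\Pi_i$ to $\Pi_j$ and as a diagonal of the dual polygon, with vertices $0,\dots,r+1$. Maximal sets of non-crossing diagonals are the triangulations of the dual polygon.

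The preimage of $D$ bounds a regular neighborhood of $\alpha_{i+1}\cup\dots\cup\alpha_{j-1}$. We call this neighborhood the \emph{inside} of $D$, its complement the \emph{outside}, and its boundary components the \emph{lifts} of $D$. If $|D|$ is odd there is one lift. If $|D|$ is even there are two. Along each of them one of the two signs is constant, and its value is the \emph{sign} of the lift. In this case the \emph{color} of $D$ is the common parity of $i$ and $j$. Both lifts of $(k-1,k+1)$ are isotopic to $\alpha_k$. In case (I) the two lifts of a diagonal of length $r$ are also isotopic. All other lifts are distinct curves.

Choose a lift $x_D=x_{i,j}$ of every diagonal. For even $|D|$, call the other lift $\bar x_D$. We need three properties.
\begin{itemize}
\item[(F1)] Lifts of non-crossing diagonals are disjoint.
\item[(F2)] Lifts of crossing diagonals of the same color are disjoint if their signs differ, and intersect if their signs agree.
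\item[(F3)] In cases (I) and (III), put $\alpha_0=x_{1,r+1}$ and $\alpha_{r+1}=x_{0,r}$. If $3\le j-i\le r-1$, then the curves $\alpha_k$ with $k<i$ or $k>j$ fill the outside of $(i,j)$.
\end{itemize}
For (F2), the copies of $\Pi$ on which the relevant sign has a given value form a planar subsurface. Two lifts of that sign partition its holes in a linked way. For (F3), the outside retracts onto the preimage of the corresponding sides of $\Pi$.

Each of the two generators of $G$ exchanges the lifts of the diagonals of one color and preserves those of the other color. The four elements of $G$ realize all possible effects on the orientations of $\Sigma$ and of $\alpha_2$. By the Alexander method we obtain:
\begin{itemize}
\item[(F4)] An extended mapping class fixing $\alpha_1,\dots,\alpha_r$ lies in $G$. If it also fixes $x_{1,5}$ and $x_{2,6}$, it is trivial.
\end{itemize}

Let $X\subset\CC$ be the complex with a simplex $\{x_D\}$ for each set $\{D\}$ of non-crossing diagonals. It is dual to the boundary of an associahedron \cite{Lee}, so it is a combinatorial sphere of dimension $r-2=\tau$.

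\begin{fact}[{\cite[\S4.1]{BBM}}]\label{fact:bbm}
Let $r=2g\ge4$ and $n\le1$. For a suitable choice of lifts, $[X]$ is non-zero and generates $\St(\Sigma_g^n)$ as a $\Mod(\Sigma_g^n)$-module.
\end{fact}

The curve $\bar x_D$ is disjoint from every vertex in the star of $x_D$. Replacing $x_D$ by $\bar x_D$ therefore changes $X$ by a homotopy, and Known Result~\ref{fact:bbm} holds for every choice of lifts. In case (III) the link of the $2$-curve $x_{0,5}$ is the sphere for $\Sigma_2^1$, so $[X]\ne0$ by Lemma~\ref{lem:link}.

\section{Rigid essential spheres for the surfaces $\Sigma_g^0$, $\Sigma_g^1$ and $\Sigma_2^2$}\label{sec:base}

Throughout this section we are in one of the cases (I), (II), (III).

\subsection{A sphere with many edges}\label{sec:constr}

Call $D$ \emph{long} if $|D|$ is even and $4\le|D|<r$. For even $r$, the long diagonals of one color are all the diagonals of a $(g+1)$-gon. For $r=5$ the long diagonals are $(0,4)$, $(2,6)$ and $(1,5)$. In each case the crossing relation makes the long diagonals of one color into a connected graph. Fix a spanning tree for each color, and choose the lifts so that $x_D$ and $x_K$ have opposite signs whenever $DK$ is an edge of a tree. These two curves are disjoint by (F2). We call the pair a \emph{cross edge}.

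Next we choose certain edges $e$ of $X$, called \emph{centers}, and a new curve $z(e)$ for each. For a long diagonal $D=(i,j)$, put $\widehat D=(i,j+1)$ if $i\le1$, and $\widehat D=(i-1,j)$ otherwise. The \emph{lower centers} are
\[
e_D=\{x_D,x_{\widehat D}\},\qquad\text{with}\quad z(e_D)=\bar x_D .
\]

In case (II) there are three more centers. Put
\[
s_1=x_{0,r-1},\quad s_2=x_{1,r},\quad s_3=x_{2,r+1},\quad u=x_{0,r},\quad u'=x_{1,r+1}.
\]
Choose $u$ to have the sign of $x_{0,4}$, and $u'$ to have the sign of $x_{r-3,r+1}$. The complement of the chain $\alpha_3,\dots,\alpha_r,u$ is a once-marked annulus. One of its boundary curves is $\alpha_1$; call the other $w$. Explicitly, $w$ is obtained by pushing $\alpha_1$ across the marked point along the copy of $\Pi_0$ that $u$ does not cross. So $w$ is disjoint from $x_{0,4}$. It intersects $\bar x_{0,4}$, because in a planar subsurface $w$ encloses $\alpha_1$ and the marked point, while $\bar x_{0,4}$ encloses $\alpha_1$ and $\alpha_3$. Define $w'$ in the same way after reversing the indices by $k\mapsto r+1-k$. The \emph{upper centers} and their new curves are
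\[
z(\{s_3,\alpha_1\})=w,\qquad z(\{s_1,\alpha_r\})=w',\qquad z(\{s_2,u\})=\bar u .
\]

\begin{proposition}\label{prop:sphere}
There is a combinatorial $\tau$-sphere $Y\subset\CC$, homotopic to $X$, whose vertices are those of $X$ together with the curves $z(e)$. It contains the following edges:
\begin{itemize}
\item[(a)] the edges of $X$ and the cross edges;
\item[(b)] $\{z(e),v\}$, whenever $e\cup\{v\}$ is a simplex of $X$;
\item[(c)] $\{z(e),z(e')\}$, whenever $e\ne e'$ and $e\cup e'$ is a simplex of $X$;
\item[(d)] in case (II), $\{w,u\}$, $\{w,x_{0,4}\}$, $\{w',u'\}$, $\{w',x_{r-3,r+1}\}$ and $\{\bar u,x_{0,3}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use two standard moves on a combinatorial $\tau$-sphere in $\CC$. Each gives a homotopic combinatorial sphere.

A \emph{flip} applies to adjacent facets $\rho\cup\{v\}$ and $\rho\cup\{v'\}$, where $v$ and $v'$ are disjoint curves that are not joined. It replaces these facets by $\partial\rho*\{v,v'\}$, where $\{v,v'\}$ is now an edge. The only faces deleted are $\rho$ and the two facets.

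A \emph{coning} applies to a $\tau$-ball $B$ in the sphere and a new curve $z$ disjoint from all vertices of $B$. It replaces $B$ by $z*\partial B$. For an edge $e$ and a facet $\lambda$ of its link $L$, let $B(e,\lambda)$ be the join of $e$ with the ball obtained from $L$ by deleting the interior of $\lambda$. Coning this ball deletes only faces $e\cup\kappa$ with $\kappa\not\subset\lambda$. It joins $z$ to every vertex in the star of $e$. If $\tau\ge4$, then $z$ also spans a triangle with every edge of that star.

Since $\tau\ge3$, none of the moves below deletes an edge.

\emph{Step 1: cross edges.} The two diagonals of a cross edge span a quadrilateral. Triangulate each region outside it by a fan. With either diagonal this gives a facet of $X$, and we flip this pair of facets. For $r=5$ there is only one flip. For even $r$, call a triangle \emph{monochromatic} if its vertices have the same parity. Each of our facets has exactly two monochromatic triangles, and their union is the quadrilateral. So different cross edges use different facets, and all the flips can be performed.

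\emph{Step 2: lower centers.} In any order, cone $B(e_D,\lambda)$ to $\bar x_D$. The facet $\lambda$ is arbitrary, except in case (II) when $x_{\widehat D}$ is one of the $s_k$. Then we require $\lambda$ to contain the other vertex of the upper center at $s_k$.

To see that these conings are legitimate, we show inductively that every edge is a cross edge or joins lifts of non-crossing diagonals. A vertex in the star of $e_D$ is joined to $x_{\widehat D}$, which lies on no cross edge. So its diagonal $K$ does not cross $\widehat D$. If $K$ crossed $D$, it would have the color of $D$, and it would then cross $\widehat D$ as well. Hence $K$ does not cross $D$, and (F1) applies.

\emph{Step 3: upper centers, in case (II).} In each row below, take the center together with the two listed diagonals. Complete this to a triangulation $\sigma$ using only diagonals of length $2$ or of odd length. Let $\sigma'$ be the adjacent triangulation obtained by exchanging $s_k$ for the last entry.
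\[
\begin{array}{c|c|c}
\text{center}&\text{further diagonals of }\sigma&\text{new vertex of }\sigma'\\ \hline
\{s_3,\alpha_1\}&(2,r),\ (3,r)&u\\
\{s_3,\alpha_1\}&(2,4),\ (4,r+1)&x_{0,4}\\
\{s_2,u\}&(1,3),\ (3,r)&x_{0,3}
\end{array}
\]
For $\{s_1,\alpha_r\}$ use the first two rows with the indices reversed. The ten triangulations obtained are distinct, and each has at most one monochromatic triangle. None contains a center, except that each $\sigma$ contains its own. So these facets are still present when they are needed.

For an upper center $e$, choose $\lambda$ so that $e\cup\lambda$ is none of the $\sigma$. Let $B$ be the union of $B(e,\lambda)$ and the one or two facets $\sigma'$ belonging to $e$. Each $\sigma'$ is attached along a single face of codimension one and adds a new vertex, so $B$ is a ball. The vertices in the link of $e$ are lifts of diagonals inside $s_k$. Thus all vertices of $B$ are disjoint from $z(e)$, and we cone $B$ to $z(e)$. This gives (d). The additional faces deleted have at least four vertices.

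\emph{Verification of (b) and (c).} Step 1 deletes no face that has at most four vertices and contains a center. Indeed, for $r\ge8$ the deleted faces are too large, and for $r\le6$ they contain no diagonal of odd length.

Two distinct centers that share a vertex and span a simplex of $X$ must be some $e_D$ and the upper center at $x_{\widehat D}$. Our choice of $\lambda$ preserves the triangle that they span. So every triangle $e\cup\{v\}$ of $X$ is still present when $e$ is treated. This proves (b), and shows that the required choices of $\lambda$ exist.

For (c), suppose $e'$ is treated before $e$. Then $r\ge6$ and $e'$ is a lower center. The simplex $e\cup e'$ contains no center treated before $e'$, so it is present when $e'$ is treated. That coning creates the triangle $e\cup\{z(e')\}$, which survives until $e$ is treated.
\end{proof}

\subsection{Recognizing a chain}

The idea of detecting intersections with pants decompositions comes from \cite{Sh,AL}, and the use of pentagons goes back to \cite{Iv,Luo}. In this subsection $\phi$ is a locally injective simplicial map from a subcomplex of $\CC(\Sigma)$ to $\CC(\Sigma)$, and $\Sigma$ is any surface with $\xi\ge3$.

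\begin{definition}
A \emph{certificate} for a triple of vertices $(v_1,v_2,v_3)$ consists of a $5$-cycle $v_1,y,v_2,y',v_3$ in the subcomplex and a set $Q$ of $\xi-2$ further vertices. The vertices of $Q$ must be joined to each other and to all five vertices of the cycle.
\end{definition}

\begin{lemma}\label{lem:triple}
Given a certificate, the curves $\phi(v_1),\phi(v_2),\phi(v_3)$ fill a component $U$ of the complement of $\phi(Q)$, which is a five-holed sphere or a two-holed torus. Non-consecutive vertices of the cycle have intersecting images. The subsurface $V=W(\phi(v_1),\phi(v_2))$ is the component of complexity one of $U-\phi(y)$. If $V$ is a one-holed torus, then $\phi(v_1)$ and $\phi(v_2)$ meet once.
\end{lemma}

\begin{proof}
All these vertices lie in one star, so their images are distinct. Apart from pairs of pants, the complement of $\phi(Q)$ has one component of complexity two or two components of complexity one. In the second case the link of $\phi(Q)$ is bipartite and contains no $5$-cycle. So there is a single component $U$.

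The curve complex of $U$ has no triangles, so the image of the cycle has no chord. Thus $\phi(v_1)$ and $\phi(v_2)$ intersect and miss $\phi(y)$, which identifies $V$. Since $\phi(v_3)$ meets $\phi(y)$, the three curves fill $U$.

If $V$ is a one-holed torus, then $\phi(v_3)$ and $\phi(y')$ meet $V$ in disjoint essential arcs. These arcs miss $\phi(v_1)$ and $\phi(v_2)$ respectively, so those two curves meet once.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $r\ge5$, and let $\alpha_1,\dots,\alpha_r,y_1,\dots,y_{r-1}$ be vertices. Suppose that $\alpha_i$ is joined to $\alpha_j$ for $|i-j|\ge2$, and that $y_i$ is joined to $\alpha_{i-2}$ and $\alpha_{i+3}$ whenever these exist. Suppose that each $(\alpha_i,\alpha_{i+1},\alpha_{i+2})$ has a certificate with $y=y_i$ and $y'=y_{i+1}$. Put
\[
c_i=\phi(\alpha_i),\qquad V_i=W(c_i,c_{i+1}),\qquad U_i=W(c_i,c_{i+1},c_{i+2}).
\]
Then either $c_1,\dots,c_r$ is a chain, or every $U_i$ is a five-holed sphere and $W(c_1,\dots,c_r)$ is planar.
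\end{lemma}

\begin{proof}
First, no $V_i$ has two boundary components isotopic to $\phi(y_i)$. Otherwise $V_i$ together with an annulus about $\phi(y_i)$ would be all of $U_i$, and all of $U_{i-1}$, whichever are defined. If $i\le2$, then $c_{i+3}$ misses $V_i$ and meets $c_{i+2}\subset U_i$. This forces $c_{i+3}=\phi(y_i)$, contrary to local injectivity. If $i\ge3$, use $c_{i-2}$ in the same way.

It follows that $V_i$, $U_i$ and $V_{i+1}$ have the same genus. If this genus is one, Lemma~\ref{lem:triple} shows that we have a chain.

Suppose it is zero, and put $W=W(c_1,\dots,c_r)$. The three holes of $V_i$ other than $\phi(y_i)$ are holes of $U_{i-1}$ and of $U_i$. Loops around them are therefore disjoint from every $c_j$, and so are peripheral in $W$. These loops span $H_1(V_i)$. By Mayer--Vietoris, the groups $H_1(c_i\cup c_{i+1})$ generate $H_1(c_1\cup\dots\cup c_r)$, which maps onto $H_1(W)$. So $H_1(W)$ is spanned by peripheral classes, and $W$ is planar.
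\end{proof}

\subsection{Rigidity of the sphere}

The sphere $Y$ satisfies the hypotheses of Lemma~\ref{lem:chain} with $y_i=x_{i-1,i+2}$. To find the certificates, start with $D_1=(i-1,i+3)$. The five diagonals inside it give the $5$-cycle. Form a nested sequence
\[
D_1,\ \widehat D_1,\ D_2,\ \widehat D_2,\ \dots
\]
in which each diagonal is one longer than the last and each $D_k$ is long, and continue as far as possible. Let $Q$ consist of all lifts of these diagonals. In case (I), add the lift of a diagonal of length $r$ that contains the last one. In case (II) the sequence ends at some $s_k$, and we add the other vertex of the upper center at $s_k$ and its new curve. Then $Q$ has $3g-5$, $3g-4$ or $3$ elements in the three cases, which is $\xi-2$. Proposition~\ref{prop:sphere} supplies all the required edges.

\begin{proposition}\label{prop:base}
Every locally injective simplicial map $\phi:Y\to\CC$ is induced by a unique extended mapping class.
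\end{proposition}

\begin{proof}
Uniqueness follows from (F4). We use the notation of Lemma~\ref{lem:chain}, and begin with an observation.
\begin{itemize}
\item[($*$)] In case (III), $c_5$ is not a boundary curve of $U_1$.
\end{itemize}
Indeed, $\partial U_1\subset\phi(Q)$ for $Q=\{x_{0,4},\bar x_{0,4},x_{0,5}\}$, and $Q\cup\{\alpha_5\}$ lies in the star of $\alpha_1$.

\emph{Step 1: the curves $c_i$ form a chain.} Suppose not, so that $W=W(c_1,\dots,c_r)$ is planar. In a planar surface, strictly enlarging a connected essential subsurface increases $|\chi|$. For $k\le r-2$, the curve $c_{k+2}$ misses $W(c_1,\dots,c_k)$ and meets $c_{k+1}$. Since $|\chi(V_1)|=2$, the subsurface $W'=W(c_1,\dots,c_{r-1})$ has $|\chi(W')|\ge r-1$. The same bound holds for $W''=W(c_2,\dots,c_r)$.

In case (I) this is impossible, since $|\chi(\Sigma)|=r-2$. In the other cases $|\chi(\Sigma)|=r-1$. So $W'=W''=W$, and the complement of $W$ consists of unmarked annuli.

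In case (III), $U_1$ is then obtained from $W$ by removing one pair of pants. The curve $c_5$ is non-peripheral in $W$ and misses $U_1$, so it is a boundary curve of $U_1$. This contradicts ($*$).

In case (II), $\phi(u)$ misses $W'$ and $\phi(u')$ misses $W''$. The curve $\phi(\bar u)$ misses $\phi(x_{0,3}),c_2,\dots,c_{r-1}$. These also fill $W'$, because $\phi(x_{0,3}),c_2,c_3$ fill $U_1$. All three curves are thus cores of complementary annuli of $W$, so $\phi(u')$ misses $\phi(u)$ and $\phi(\bar u)$. Now take the certificate $Q$ for $(\alpha_2,\alpha_3,\alpha_4)$ made from the diagonals $(1,j)$. It contains $u$ and $\bar u$, and $u'$ is joined to every other vertex of $Q\cup\{\alpha_2,\alpha_4\}$. Hence $\phi(u')$ misses the pants decomposition $\phi(Q\cup\{\alpha_2,\alpha_4\})$, and so belongs to it. This contradicts injectivity on the star of $\alpha_2$.

\emph{Step 2: normalization.} In case (III) the chain has two complementary disks. If one were unmarked, $c_5$ would be a boundary curve of $U_1$. So each contains one marked point. In every case, therefore, we may compose $\phi$ with a homeomorphism and assume that $\phi(\alpha_i)=\alpha_i$ for $1\le i\le r$.

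\emph{Step 3: filling the outsides.} We claim that, after composing with an element of $G$ in case (II), the following holds for $3\le|D|\le r-1$. The outside of $D$ is filled by vertices which $\phi$ fixes and which are joined to $x_D$. If $D=\widehat K$, they are also joined to $\bar x_K$.

In cases (I) and (III), $x_{0,r}$ is the only curve disjoint from $\alpha_1,\dots,\alpha_{r-1}$, so it is fixed. Likewise $x_{1,r+1}$ is fixed, and the claim is (F3).

In case (II), the curves disjoint from $\alpha_1,\dots,\alpha_{r-1}$ are $u$ and $\bar u$. The analogous statement holds for $u'$. So we may use $G$ to arrange that $u$ and $u'$ are fixed. The vertex $\bar u$ is joined to $u$, and its image misses $U_1$ and $\alpha_2,\dots,\alpha_{r-1}$, as in Step 1. So $\bar u$ is fixed. The vertex $w$ is joined to $\alpha_3,\dots,\alpha_r,u$, so its image is $w$ or $\alpha_1$. It is also joined to $\alpha_1$, so $w$ is fixed. Similarly $w'$ is fixed. The two-holed tori outside $s_1$, $s_2$ and $s_3$ are filled by
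\[
\{\alpha_r,w',u\},\qquad\{u,\bar u,u'\},\qquad\{\alpha_1,w,u'\}
\]
respectively. This proves the claim for $|D|=r-1$, and shows that each $s_k$ is fixed.

A shorter diagonal $D$ lies inside some $s_k$. Use $s_k$ together with those of $\alpha_1,\dots,\alpha_r,u,u'$ that lie outside $D$. Consider a curve outside $D$ which misses all of these. By (F3), it becomes a lift of $D$ when the marked point is forgotten. It therefore lies on the unmarked side of $s_k$, and so it is itself a lift of $D$. This proves the claim.

\emph{Step 4: signs.} By Step 3, $\phi(x_D)$ is a lift of $D$ for every $D$. So $\phi$ fixes all vertices of $X$, except that it may reverse the signs of long diagonals. By (F2), it treats the two ends of a cross edge in the same way. For each color it therefore reverses all of these signs or none.

In cases (I) and (III) we compose with an element of $G$ so that it reverses none. In case (II) it reverses none already. Indeed, $w$ is fixed, is joined to $x_{0,4}$, and intersects $\bar x_{0,4}$, and $w'$ plays the same role for the other color.

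Finally, $\phi(\bar x_D)$ misses the inside of $D$ and the outside of $\widehat D$. (In case (III) that outside is a twice-marked disk.) The region between them is a pair of pants bounded by $x_D$, $\bar x_D$ and $x_{\widehat D}$. By local injectivity $\phi(\bar x_D)=\bar x_D$.
\end{proof}

\section{Rigid essential spheres for surfaces with more marked points}\label{sec:sweep}

\subsection{Sweeping a marked point along an arc}

Harer showed that adding a marked point changes the curve complex, up to homotopy, by a join with a discrete set \cite{Harer}; see \cite[Theorem B]{BBP}. The following construction is a simplicial form of the resulting suspension.

Let $S\subset\CC(\Sigma)$ be a combinatorial $d$-sphere. Let $\ell$ be an oriented essential arc with endpoints at marked points, which meets some vertex of $S$. Form $\Sigma'$ by marking an interior point $q$ of $\ell$. Let $a$ and $b$ be the $2$-curves surrounding the first and second halves of $\ell$.

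Put a simplex $\sigma$ of $S$ in minimal position with $\ell$, and suppose that they meet in $N$ points. For $0\le k\le N$, let $\sigma_k$ be the multicurve in $\Sigma'$ obtained when exactly $k$ of these points precede $q$. For a vertex $v$ we call $v_0,\dots,v_N$ its \emph{copies}. The \emph{sweep} $S^\ell$ is the union, over all $\sigma$, of the simplices
\[
\{a\}\cup\sigma_0,\qquad \sigma_{k-1}\cup\sigma_k\quad(1\le k\le N),\qquad \sigma_N\cup\{b\}.
\]

\begin{lemma}\label{lem:sweep}
The sweep $S^\ell$ is a combinatorial $(d+1)$-sphere, in which the links of $a$ and $b$ are both identified with $S$.
\end{lemma}

\begin{proof}
The copy $v_k$ has intersection number $k$ with the first half of $\ell$, so the copies of $v$ are distinct. Also $a\ne b$, since they miss different copies of a curve that meets $\ell$.

Put all vertices of $S$ in minimal position simultaneously, meeting $\ell$ at distinct points, and slide $q$ along $\ell$. Each generic position of $q$ gives an embedding of $S$ in $\CC(\Sigma')$. Begin with the ball obtained by coning the first embedding to $a$. When $q$ crosses a curve $v$, some $v_{k-1}$ is replaced by $v_k$. We then attach the cone from the new vertex $v_k$ over the star of $v_{k-1}$ in the boundary sphere. The result is again a ball, bounded by the next embedding of $S$. Coning the last embedding to $b$ gives $S^\ell$.
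\end{proof}

Now let $Y\subset\CC(\Sigma)$ be the sphere of case (II) or (III), and let $\ell$ be the preimage of $\Pi_0$. The curve $\alpha_1$ meets $\ell$ once, and $\alpha_2,\dots,\alpha_r$ miss it. No vertex of $Y$ meets $\ell$ more than twice. Those that meet it twice are the $x_{0,j}$ with $j$ odd and, in case (II), $w'$.

Let $\Sigma^{(m)}$ be obtained by marking $m$ points on $\ell$, placed so that $G$ still acts. They cut $\ell$ into \emph{gaps} $\ell_0,\dots,\ell_m$. Put $Y^{(0)}=Y$, and let $Y^{(m)}$ be the sweep of $Y^{(m-1)}$ along its last gap. For $m\ge1$ let $\epsilon_k$ be the $2$-curve surrounding $\ell_k$. Let $\beta_k$ be the copy of $\alpha_1$ that crosses $\ell_k$. We call the $\beta_k$ \emph{leaves}, and we call
\[
\beta_0,\dots,\beta_m,\alpha_2,\dots,\alpha_r
\]
the \emph{basic curves}. They cut $\Sigma^{(m)}$ into once-marked disks. As in (F4), an extended mapping class that fixes $\alpha_2,\dots,\alpha_r$ and permutes the leaves lies in $G$.

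\begin{lemma}\label{lem:gaps}
Let $m\ge1$. Each $\epsilon_k$ is a vertex of $Y^{(m)}$, and collapsing $\ell_k$ identifies its link with $Y^{(m-1)}$. Each vertex of $Y^{(m)}$ meets $\ell$ at most twice, and it lies in the star of $\epsilon_k$ if it misses $\ell_k$.
\end{lemma}

\begin{proof}
We induct on $m$. The curves $a$ and $b$ meet $\ell$ at most twice, and a copy of $v$ meets $\ell$ as often as $v$ does. For $k=m-1$ and $k=m$ we have $\epsilon_k=a$ and $\epsilon_k=b$, and the other assertions hold by construction.

Let $k\le m-2$, and let $\epsilon$ be the $2$-curve surrounding $\ell_k$ in $\Sigma^{(m-1)}$. The last gap can meet $\epsilon$ only near its endpoints, before or after it meets every curve disjoint from $\epsilon$. The curve $\epsilon_k$ is the copy of $\epsilon$ which is present during the rest of the sweep. Its link is thus the sweep of the link of $\epsilon$. Here a neighboring copy of $\epsilon$ replaces $a$ or $b$ whenever $\ell_k$ contains the corresponding endpoint of the last gap. By induction this link is $Y^{(m-1)}$. It contains all copies of the neighbors of $\epsilon$, the other copies of $\epsilon$, and those of $a,b$ that miss $\ell_k$. This gives the last assertion.
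\end{proof}

\subsection{Rigidity of the sweep}

\begin{proposition}\label{prop:sweep}
Every locally injective simplicial map $\phi:Y^{(m)}\to\CC(\Sigma^{(m)})$ is induced by a unique extended mapping class.
\end{proposition}

\begin{proof}
Uniqueness follows as in (F4), since $x_{1,5}$ and $x_{2,6}$ miss $\ell$. For existence we induct on $m$, starting from Proposition~\ref{prop:base}. Let $m\ge1$.

By Lemma~\ref{lem:gaps}, each leaf lies in a copy of $Y$ which is the link of a simplex with $m$ vertices. Similarly any two leaves lie in a copy of $Y^{(1)}$ which is the link of a simplex with $m-1$ vertices. Adding the vertices of such a simplex to $Q$ turns a certificate in the link into a certificate in $Y^{(m)}$. In particular Lemma~\ref{lem:chain} applies to each sequence $\beta_k,\alpha_2,\dots,\alpha_r$. Put $c_i=\phi(\alpha_i)$ for $i\ge2$. The same alternative holds for all $k$, since it is decided by $W(c_2,c_3)$.

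\emph{Step 1: each sequence maps to a chain.} Work in a copy of $Y^{(1)}$ with leaves $\beta,\beta'$. Let $t_0,t_1,t_2$ be the copies of $x_{0,3}$, and let $Q$ be a certificate for $(\alpha_1,\alpha_2,\alpha_3)$ in $Y$. The curves of $Q$ miss the torus bounded by $x_{0,3}$, so their copies do not change while $q$ passes through it. These copies, together with $t_1$, give a certificate for $(\beta,\alpha_2,\beta')$ with cycle $\beta,t_0,\alpha_2,t_2,\beta'$.

Thus any two of $\beta,\beta',\alpha_3$ form a certified triple with $\alpha_2$ in the middle. For each $v\in\{\beta,\beta',\alpha_3\}$, the vertex $y_v$ between $v$ and $\alpha_2$ is the same in both cycles containing $v$. It is $t_0$, $t_2$ or $x_{1,4}$ respectively.

Suppose that the planar alternative holds. Then $V_v=W(\phi(v),c_2)$ is a four-holed sphere with exactly one boundary component isotopic to $\phi(y_v)$. So the images of all three triples fill five-holed spheres. In each of these, $c_2$ cuts off a pair of pants, namely the component of $V_v-c_2$ not adjacent to $\phi(y_v)$. This is therefore the same pair of pants $P$ for all three triples.

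The curve $\phi(v)$ encloses two of the three holes of $V_v$ other than $\phi(y_v)$. At least one of them is among the two holes of $P$ other than $c_2$. But disjoint distinct curves in a five-holed sphere enclose disjoint pairs of holes. We have found three disjoint non-empty subsets of a set with two elements, which is absurd.

\emph{Step 2: the basic curves.} A regular neighborhood of the images of the basic curves now has genus $g$, so its complement consists of disks. There are $m$ \emph{small} disks, lying between consecutive leaves along $c_2$. There is one other disk in case (II), and there are two in case (III); call these \emph{large}. The number of disks equals the number of marked points. Each small disk is marked, because the leaves have distinct images. We show that the large disks are marked too.

In case (III), a large disk is a complementary disk of the chain beginning with the first or the last leaf. If it were unmarked, we would contradict ($*$) for that chain.

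In case (II), suppose that the large disk is unmarked. Then exactly one disk contains two marked points, and its boundary $\gamma$ is the only curve missing the images of all the basic curves. Let $\phi(\beta_k)$ be the first or the last leaf along $c_2$. Deleting it merges a small disk with the unmarked large disk. Since $\epsilon_k$ is joined to all the other basic curves, it follows that $\phi(\epsilon_k)=\gamma$. This holds for two values of $k$, contrary to injectivity on the star of $\alpha_2$.

So every disk contains exactly one marked point. After composing with a homeomorphism, $\phi$ fixes $\alpha_2,\dots,\alpha_r$, and $\phi(\beta_k)=\beta_{\nu(k)}$ for some permutation $\nu$. The only curve that misses all basic curves other than $\beta_k$ is $\epsilon_k$. Hence $\phi(\epsilon_k)=\epsilon_{\nu(k)}$.

\emph{Step 3: the links.} By Lemma~\ref{lem:gaps} and induction, the restriction of $\phi$ to the link of $\epsilon_k$ is induced by an extended mapping class $h_k$ of $\Sigma^{(m-1)}$. It fixes $\alpha_2,\dots,\alpha_r$ and permutes the leaves, so $h_k\in G$. The vertices $x_{1,5}$ and $x_{2,6}$ lie in all of these links. Compose $\phi$ with an element of $G$ so that it fixes both. Then every $h_k$ is trivial. In particular $\nu$ is order-preserving on the complement of each $k$.

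If $m\ge2$, it follows that $\nu$ is the identity. Every vertex misses one of the $m+1\ge3$ gaps, so $\phi$ is the identity by Lemma~\ref{lem:gaps}.

Let $m=1$, and suppose that $\nu$ is not the identity. Then $\phi$ exchanges the first and last copies of each vertex of $Y$. Let $v$ be the lift of $(0,4)$ which $\ell$ meets before $\alpha_1$. The copies $v_1$ and $(\alpha_1)_0$ are joined, so $v_0$ and $(\alpha_1)_1$ are disjoint. Forgetting $q$, we obtain a minimal position of $v\cup\alpha_1$ in which $\ell$ meets $\alpha_1$ first. This contradicts the uniqueness of minimal position. So $\nu$ is the identity, and $\phi$ fixes the stars of $\epsilon_0$ and $\epsilon_1$ pointwise.

\emph{Step 4: the remaining vertices when $m=1$.} These are the middle copies $v_1$ of the vertices $v$ that meet $\ell$ twice. Each is joined to $\beta_0$, $\beta_1$ and $\alpha_2$. So $\phi(v_1)$ misses the two-holed torus $W(\beta_0,\beta_1,\alpha_2)$, which contains $q$. A curve with this property is determined by its image under the map $\pi$ that forgets $q$. Moreover, $\pi\phi(v_1)$ misses every neighbor of $v$ whose copies are known to be fixed.

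In case (II), treat $v=w'$ first. As in Step 3 of Proposition~\ref{prop:base}, $\pi\phi(v_1)$ is $w'$ or $\alpha_r$. The second possibility would give $\phi(v_1)=\alpha_r$, contrary to local injectivity. Then, in either case, treat the $x_{0,j}$ in order of decreasing $j$. The vertices used in that step to fill the outside of $(0,j)$ have all their copies fixed by this point. So $\pi\phi(v_1)=v$, and $\phi(v_1)=v_1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\ge2$ and $(g,n)\neq(2,0)$]
For $g\ge3$ and $n\le1$, take the sphere $Y$ of Proposition~\ref{prop:sphere}. It is homotopic to $X$, so its class is a non-zero generator by Known Result~\ref{fact:bbm}. It is rigid by Proposition~\ref{prop:base}.

For $n\ge2$, take $Y^{(n-1)}$ in case (II) if $g\ge3$, and $Y^{(n-2)}$ in case (III) if $g=2$. By Lemma~\ref{lem:sweep} this is a sphere of dimension $2g+n-3=\tau$. It is homologically non-trivial by repeated use of Lemma~\ref{lem:link}, and it is rigid by Proposition~\ref{prop:sweep}.
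\end{proof}

\subsection{Theorem~\ref{thm:main} for surfaces of low genus}

For the remaining surfaces we take $Y=\XX(\Sigma)$, which is rigid by \cite{AL}. For $\Sigma_0^n$ and $\Sigma_2^0$ it is a generating sphere by \cite{BBM}. For $\Sigma_1^2$ it is a pentagon in a $1$-dimensional complex, and so is essential.

For $\Sigma_1^n$ with $n\ge3$, place the marked points on a circle parallel to a non-separating curve $\beta$. They cut the circle into $n$ gaps, which we regard as the nodes of an $n$-cycle. By \cite[\S4]{AL}, $\XX$ is spanned by the following curves:
\begin{itemize}
\item the curve $\beta$;
\item disjoint curves $\alpha_1,\dots,\alpha_n$, where $\alpha_i$ crosses $\beta$ and the $i$th gap once;
\item a curve $\epsilon_I$ surrounding each proper non-empty cyclic interval $I$ of gaps.
\end{itemize}
The curves $\epsilon_I$ and $\epsilon_J$ are disjoint exactly when $I$ and $J$ are nested, or are disjoint and non-adjacent. The curve $\alpha_i$ misses $\epsilon_I$ exactly when $i\notin I$, and $\beta$ misses every $\epsilon_I$.

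This is the complex of design tubings of the $n$-cycle, with the $\alpha_i$ as square tubes and $\beta$ as the round tube containing every node. By \cite[Theorem 12]{DHV} it is dual to the boundary of a simple $n$-polytope, the halohedron. So $\XX$ is a sphere of dimension $n-1=\tau=\dim\CC$. An embedded sphere of top dimension is homologically non-trivial. This completes the proof of Theorem~\ref{thm:main}, and answers Question 4 of \cite{BBM} positively in genus $1$.\qed

\section{Inessential rigid sets and non-rigid spheres}\label{sec:neg}

\subsection{The proof of Theorem~\ref{thm:null}}

\begin{lemma}\label{lem:cone}
Let $g\ge2$ and $n\ge2$, and let $q$ be a marked point. If at most one vertex of a subcomplex $K\subset\CC(\Sigma_g^n)$ is a $2$-curve enclosing $q$, then $K$ is null-homotopic in $\CC$.
\end{lemma}

\begin{proof}
Choose a $2$-curve $a$ enclosing $q$ such that $K\subset\widehat\CC\cup(a*\Lk a)$. The map $\pi$ of Known Result~\ref{fact:kls} restricts to an isomorphism on $\Lk a$. So the inclusion $\Lk a\to\widehat\CC$ is a homotopy equivalence, and $\widehat\CC\cup(a*\Lk a)$ is contractible.
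\end{proof}

We recall what we need of the set $\XX(\Sigma_g^n)$ for $g\ge2$ and $n\ge1$, from \cite[\S6]{AL}; see also \cite[\S5]{AL2}. In the notation of those papers, it contains non-separating curves $\alpha_0^0,\dots,\alpha_0^n,\alpha_1,\dots,\alpha_{2g+1}$. For each $i$, the sequence $\alpha_0^i,\alpha_1,\dots,\alpha_{2g+1}$ is a closed chain. The curves $\alpha_0^{i-1}$ and $\alpha_0^i$ bound an annulus with one marked point $p_i$. All marked points lie on the same side of the union of the odd-indexed curves. Every other vertex is a boundary component of one of the following:
\begin{enumerate}
\item the subsurface filled by some $\alpha_0^i,\alpha_0^j$ together with $\{\alpha_1\}$, $\{\alpha_1,\alpha_2\}$, $\{\alpha_{2g+1}\}$ or $\{\alpha_{2g},\alpha_{2g+1}\}$;
\item the subsurface filled by a subchain of the closed chain through $\alpha_0^1$;
\item a one-holed torus.
\end{enumerate}

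\begin{proof}[Proof of Theorem~\ref{thm:null}]
We look for $2$-curves in $\XX$ that enclose $p_1$.

A curve of type 1 which bounds a disk is the curve $\epsilon^{i,j}$ surrounding $p_{i+1},\dots,p_j$ in the annulus between $\alpha_0^i$ and $\alpha_0^j$. Among these, only $\epsilon^{0,2}$ is a $2$-curve enclosing $p_1$.

The closed chain through $\alpha_0^1$ has four complementary disks. One contains $p_1$, and another contains $p_2,\dots,p_n$. So a disk which contains $p_1$ and is bounded by a curve of type 2 has either $1$ or $n\ge3$ marked points. A curve of type 3 bounds no disk, because $g\ge2$.

Lemma~\ref{lem:cone} now applies with $q=p_1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:full}}

Fix a hyperbolic metric on the closed surface $\Sigma_g^0$. By Known Result~\ref{fact:kls}, a curve $v$ in $\Sigma_g^1$ is specified by the geodesic $\pi(v)$ together with the closure $R_v$ of a component of the complement of its preimage in $\mathbf H^2$. Two curves $v,v'$ are disjoint or equal exactly when $\pi(v),\pi(v')$ are disjoint or equal and $R_v\cap R_{v'}\ne\varnothing$. The argument below is in the spirit of Hatcher's flow \cite{Hatcher}.

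\begin{proof}[Proof of Theorem~\ref{thm:full}]
Suppose that every injective simplicial map $Y\to\CC$ is induced by an extended mapping class. Then the image of any such map is again a full sphere with this property.

Choose $o\in\mathbf H^2$ lying over none of the geodesics $\pi(v)$ with $v\in Y$. If some $R_v$ does not contain $o$, choose $v$ so that $R_v$ is as far from $o$ as possible. Let $L$ be the boundary geodesic of $R_v$ that faces $o$. Let $v^*$ be the curve given by the region on the other side of $L$.

Let $v'$ be a neighbor of $v$. No boundary geodesic of $R_{v'}$ crosses $L$. If $R_{v'}$ missed $L$, it would lie strictly beyond $L$, contrary to the choice of $v$. So $R_{v'}\supset L$, and $v'$ is disjoint from or equal to $v^*$.

If $v^*$ were in $Y$, fullness would make the link of $v$ a cone on $v^*$. That is impossible in a sphere. So replacing $v$ by $v^*$ is an injective simplicial map, and we can repeat the process with its image. Each step lowers the total number of geodesics separating $o$ from the regions. We end with an injective simplicial map $\phi_o$, which sends $v$ to the geodesic $\pi(v)$ with the marked point placed at the image of $o$. By hypothesis, any two of the maps $\phi_o$ differ by a homeomorphism.

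A facet of $Y$ now gives $2g-1$ disjoint geodesics, which cut the closed surface into at least $g$ pieces. Since $o$ may be placed over any piece, all the pieces have the same set of boundary curves. A curve borders at most two pieces, so $g=2$.

For $g=2$ the facet contains two non-separating curves $a$ and $b$. The link of the edge $ab$ consists of two curves $y$ and $z$, which fill the four-holed sphere obtained by cutting along $a\cup b$. Place $o$ very near $a$. Then exactly one curve other than $\phi_o(a)$ and $\phi_o(b)$ misses the images of $a,b,y,z$, and it bounds a once-marked annulus with $\phi_o(a)$. If $o$ is placed very near $b$, this curve bounds such an annulus with $\phi_o(b)$ instead. These two maps do not differ by a homeomorphism, a contradiction.
\end{proof}

\end{document}
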